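\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bp}{\mathbf p}
\newcommand{\sw}{\mathsf w}
\newcommand{\ind}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
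\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp transition for focusing Gibbs measures]
{The sharp phase transition for focusing Gibbs measures with harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the truncated Gibbs measures of the focusing nonlinear Schr\"odinger equation with harmonic potential and a Wick-ordered mass cut-off. We find the exact critical coupling, and the exact divergence rate of the partition function above it. The result covers every $p\ge 2+\frac4d$ in dimension one and for radial fields, including $p\ge\frac{2d}{d-2}$, and every Wick power without the radial assumption. In dimension one and for radial fields we also locate the critical size of the cut-off up to an additive $o(1)$. At the $L^2$-critical power it contains a term of order $\log\log\log N$ and a constant determined by the strip of analyticity of the ground state.
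\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Gibbs measure $d\rho=\cZ^{-1}e^{-H(u)}du$ of the focusing nonlinear Schr\"odinger equation with harmonic potential,
\[
i\partial_tu=(-\Delta+|x|^2)u-\al|u|^{p-2}u,\qquad (t,x)\in\R^{1+d},
\]
where $p>2$, $\al>0$ is the coupling constant, and
\[
H(u)=\frac12\int_{\R^d}\big(|\nabla u|^2+|x|^2|u|^2\big)dx-\frac\al p\int_{\R^d}|u|^pdx .
\]

Since $H$ is unbounded below, a cut-off on the mass is needed. On the circle, without potential, this model goes back to Lebowitz, Rose, and Speer \cite{LRS} and Bourgain \cite{B}. Oh, Sosoe, and Tolomeo \cite{OST} proved that for $p=6$ it is normalizable exactly when the cut-off does not exceed the mass of the ground state. On the two-dimensional torus the mass has to be Wick-ordered, and Brydges and Slade \cite{BS} showed that the quartic measure is then never normalizable. They asked for a critical point when the coupling tends to zero with the truncation. Greco, Oh, Tao, and Tolomeo \cite{GOTT} found its order of magnitude.

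With the harmonic potential, the mass has to be Wick-ordered even for $d=1$. The first constructions are due to Burq, Thomann, and Tzvetkov \cite{BTT} and Deng \cite{D}. Robert, Seong, Tolomeo, and Wang \cite{RSTW} then proved the following dichotomy, for $d=1$ and for radial fields when $d\ge2$. The measure is normalizable if $2<p<p^*:=2+\frac4d$. It is not normalizable if $p\ge p^*$, provided that $p<\frac{2d}{d-2}$ when $d\ge3$. In \cite[Remark 1.7]{RSTW} they predict that, after Wick ordering of the interaction, non-normalizability persists for $p\ge\frac{2d}{d-2}$ and without the radial assumption. Other traps are treated in \cite{DRTW}.

The work closest to ours is that of Greco and Wang \cite{GW}. They take $p=p^*$ in the setting of \cite{RSTW}, with a coupling $\al_N$ and a cut-off $K_N$ depending on the truncation parameter $N$. They show that the partition functions are bounded if $\al_N(K_N+\log N)^{2/d}$ stays below a small constant, and unbounded if it stays above a large one.

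We close the gap between these two constants, and we do so for all $p\ge p^*$ and also without symmetry (Theorem \ref{T1}). For fixed coupling this confirms both predictions of \cite{RSTW} and gives the exact rate of divergence. We then resolve the critical window (Theorem \ref{T2}).

\subsection{Harmonic potential}

Let $\cL=-\Delta+|x|^2$, $\|u\|_{\cH^1}^2=\langle\cL u,u\rangle$, and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^d)}$. We work in one of two settings.
\begin{itemize}
\item[(A)] Either $d=1$, or $d\ge2$ and all fields are radial. The exponent $p\ge p^*$ is any real number. The eigenvalues of $\cL$ are simple and equal to $d+2n/\gamma$, $n\ge0$, where $\gamma=1$ for $d=1$ and $\gamma=\frac12$ for $d\ge2$.
\item[(B)] $d\ge2$, no symmetry is imposed, and $p\ge4$ is an even integer. The eigenvalues are $d+2n$, with multiplicity $\binom{n+d-1}{d-1}$.
\end{itemize}
Let $\{h_j\}$ be a real orthonormal eigenbasis, $\cL h_j=\ld_j^2h_j$. Let $E_N$ be the sum of the eigenspaces with $0\le n\le N$, let $\bP_N$ be the projector onto $E_N$, and let $\Ld=\Ld_N\asymp N$ be the largest eigenvalue on $E_N$.

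Put $\nu=\frac p2-1$. Let $\B$ be the space of $v\in L^2(\R^d)$ with $\operatorname{supp}\ft v\subset\{|\xi|\le1\}$, taken radial when the fields are radial. Define
\[
\W(v)=\frac{p\,\|\nabla v\|_2^2\|v\|_2^{2\nu}}{2\|v\|_p^p},\qquad
\sw(v)=\nu\frac{\|\nabla v\|_2^2}{\|v\|_2^2},\qquad
\be_0=\inf_{\B\setminus\{0\}}\W,\qquad
C_B=\sup_{\B\setminus\{0\}}\frac{\|v\|_p^p}{\|v\|_2^p}.
\]
The Gagliardo--Nirenberg inequality for $p^*$ and Bernstein's inequality give $\be_0>0$ and $C_B<\infty$.

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{1+4/d}$. If $p=p^*$, then $\W$ is dilation invariant, $Q$ minimizes it on $H^1$, and $\sw(Q)=1$ \cite{W1}. Hence
\[
\be_0=\|Q\|_2^{4/d}\qquad\text{when }p=p^*.
\]
Finally, let $\tau$ be the supremum of those $b$ for which $r\mapsto Q(re_1)$ extends holomorphically to $\{|\Im r|<b\}$. Then $0<\tau<\infty$ (Lemma \ref{Ltail}). For $d=1$ we have $Q(x)=3^{1/4}\cosh(2x)^{-1/2}$, so $\tau=\frac\pi4$ and $\|Q\|_2^4=\frac{3\pi^2}4$.

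\subsection{Measure construction and main results}

Let $\mu\propto e^{-\frac12\|u\|_{\cH^1}^2}du$ be the law of $\sum_j\ld_j^{-1}g_jh_j$, where the real and imaginary parts of the $g_j$ are independent standard Gaussians.\footnote{Thus $\E|g_j|^2=2$, as in \cite{DRTW}. With the convention $\E|g_j|^2=1$, the parameters $(\al,K)$ correspond to our $(2^{-p/2}\al,2K)$.} Set
\[
u_N=\bP_Nu,\qquad \sigma_N(x)=\E|u_N(x)|^2,\qquad \bar\sigma_N=\int_{\R^d}\sigma_N\,dx=\sum_{\ld_j^2\le\Ld}\frac2{\ld_j^2}.
\]
The potential energy is either $V_N=\frac1p\|u_N\|_p^p$ or, when $p=2n$ is even, its Wick-ordered version
\[
V_N=\frac{(-1)^nn!}{p}\int_{\R^d}\sigma_N^n\,L_n\big(|u_N|^2/\sigma_N\big)dx,
\]
where $L_n$ is the Laguerre polynomial. Both choices are allowed in (A). In (B) we take the Wick-ordered one.

Given $\al_N>0$ and $K_N$ with $\inf_NK_N>0$, let
\[
\Omega_N=\big\{\big|\|u_N\|_2^2-\bar\sigma_N\big|\le K_N\big\},\qquad
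\cZ_N=\int_{\Omega_N}e^{\al_NV_N}d\mu,\qquad
d\rho_N=\cZ_N^{-1}\ind_{\Omega_N}e^{\al_NV_N}d\mu .
\]
The largest admissible mass and the effective coupling are
\[
S=S_N=\bar\sigma_N+K_N,\qquad \be_N=\al_NS^\nu\Ld^{\frac{d\nu}2-1}.
\]

In (B) an entropy term enters the answer. Put $\theta=0$ in (A). In (B), assume that $\theta=\lim\bar\sigma_N/S_N\in[0,1]$ exists; it equals $1$ for a fixed cut-off. For $w,b\ge0$ and $v\in\B$ with $\|v\|_2\le1$, let
\begin{gather*}
\phi(w)=\theta\,\frac{d-1}2\int_0^1y^{d-1}\log\Big(1+\frac wy\Big)dy,\qquad
J(b)=\sup_{w\ge0}\Big(\phi(w)-\frac{bw}2\Big),\\
\mathcal I(v)=\tfrac12\|\nabla v\|_2^2+J(1-\|v\|_2^2).
\end{gather*}
With $v$ ranging over this unit ball, define
\[
F(\be)=\sup_v\Big(\frac\be p\|v\|_p^p-\mathcal I(v)\Big),\qquad
\be_c=\inf_{v\ne0}\frac{p\,\mathcal I(v)}{\|v\|_p^p}.
\]
Then $F(\be)>0$ exactly when $\be>\be_c$. The function $J:[0,1]\to[0,\infty]$ is continuous, finite on $(0,1]$, and zero on $[\theta,1]$. Therefore $\be_c<\infty$ and
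\begin{equation}\label{bc}
\be_0\le\be_c\le(1-\theta)^{-\nu}\be_0 .
\end{equation}
In (A) we simply have $J=0$ and $\be_c=\be_0$.

\begin{theorem}\label{T1}
Assume \textup{(A)} or \textup{(B)}, and let $\be_N\to\be\in[0,\infty]$.
\begin{itemize}
\item[(i)] \textup{(weak coupling)} If $\be<\be_c$, then for every finite $r\ge1$ with $r\be<\be_c$,
\begin{equation}\label{weak}
\lim_{N\to\infty}\big\|\ind_{\Omega_N}(e^{\al_NV_N}-1)\big\|_{L^r(\mu)}=0 .
\end{equation}
In particular, $\sup_N\cZ_N<\infty$.
\item[(ii)] \textup{(strong coupling)} If $\be_c<\be<\infty$, then
\[
\log\cZ_N=(F(\be)+o(1))\,S_N\Ld_N\longrightarrow\infty .
\]
If $\be=\infty$, and in particular if $\al_N$ does not depend on $N$, then
\[
\log\cZ_N=\Big(\frac{C_B}p+o(1)\Big)\al_N\,S_N^{p/2}\Ld_N^{d(p-2)/4}\longrightarrow\infty .
\]
\end{itemize}
\end{theorem}

In (A) we have $\bar\sigma_N=\gamma\log N+O(1)$. For $p=p^*$, the transition of \cite{GW} therefore occurs at
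\[
\al_N(K_N+\gamma\log N)^{2/d}=\|Q\|_2^{4/d}.
\]
If (A) holds and $K_N\to K\in(0,\infty]$, then $\ind_{\Omega_N}$ converges in probability \cite[Corollary 2.6 and Lemma 2.7]{RSTW}. In that case \eqref{weak} shows that $\rho_N$ converges in total variation to $\mu$ conditioned on the limiting cut-off. On the torus, with an unrenormalized mass, the role of the Bernstein constant $C_B$ in the divergence rate was found in \cite{GLLOW}.

\subsection{The critical window}

Theorem \ref{T1} cannot distinguish between two fixed values of $K$. Our second result does. Assume (A), and define the critical mass for the coupling $\al_N$ by
\[
m=m_N=\big(\be_0\Ld^{1-\frac{d\nu}2}/\al_N\big)^{1/\nu},\qquad\text{so that}\quad\be_N=\be_0(S/m)^\nu .
\]
For $p=p^*$ this is $\al_N^{-d/2}\|Q\|_2^2$. For $p>p^*$, let $w_*>0$ be the maximum of $\sw$ over the minimizers of $\W$ in $\B$ (see Lemma \ref{Lsuper}). Put
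\[
w_N=\begin{cases}(2\tau/\log\log N)^2,&p=p^*,\\ w_*,&p>p^*,\end{cases}
\qquad
\Psi(w)=\log\Big(1+\frac1w\Big)+\frac{\log(1+w)}w,
\]
and define the excess mass by
\[
\chi_N=K_N+\bar\sigma_N-m_N-\gamma\Psi(w_N).
\]

\begin{theorem}\label{T2}
Assume \textup{(A)} and $K_N=O(\log N)$.
\begin{itemize}
\item[(i)] \textup{(subcritical mass)} If $\limsup\chi_N<0$, then \eqref{weak} holds with $r=1$. When $p=p^*$ and $d\in\{1,2,4\}$, it suffices that $\chi_N\le C/\log\log N$ for some $C$ and all large $N$.
\item[(ii)] \textup{(supercritical mass)} If $\chi_N\to\chi\in(0,\infty)$, then
\[
\log\cZ_N=\Big(\frac\chi2+o(1)\Big)w_N\Ld_N\longrightarrow\infty .
\]
\end{itemize}
\end{theorem}

If $\be_N\equiv\be_c$, then $\chi_N=-\gamma\Psi(w_N)$. So, under the assumptions of Theorem \ref{T2}, the critical coupling itself belongs to the normalizable phase.

In dimension one everything is explicit. With $\gamma_E$ denoting Euler's constant, we have $\bar\sigma_N=\log N+\gamma_E+2\log2+O(N^{-1})$. Also $\Psi(w)=\log\frac1w+1+O(w)$. Theorem \ref{T2} thus gives the following analogue of \cite{OST}.

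\begin{corollary}
Let $d=1$, $p=6$, $K_N\equiv K>0$ and $a\in\R$. For large $N$, let
\[
\al_N=\frac{3\pi^2}{4\,(\log N-2\log\log\log N+a)^2},\qquad K_c=a+1-\gamma_E-2\log\pi .
\]
Then $\sup_N\cZ_N<\infty$ if and only if $K\le K_c$. For $K>K_c$,
\[
\log\cZ_N=\Big(\frac{\pi^2}4(K-K_c)+o(1)\Big)\frac N{(\log\log N)^2}.
\]
\end{corollary}

The divergence comes from the mechanism used in \cite{RSTW}: mass is taken from the Gaussian field and placed in a concentrated profile. To obtain exact constants, we replace the Bou\'e--Dupuis formula used there by a change of measure. We tilt $\mu$ by a chemical potential $\om$, chosen separately for each value of $\|u_N\|_p$, and then apply Gaussian concentration.

Informally, a soliton of width $\om^{-1/2}$ contributes $\frac\om2\big(S-m-\gamma\Psi(\om/\Ld)\big)$ to $\log\cZ_N$. When $p=p^*$ it survives the truncation as long as $m\exp(-2\tau\sqrt{\Ld/\om})$ is small, which explains the value of $w_N$. A related competition between the masses of the soliton and of the fluctuations is analyzed on the circle in \cite{ZZZ}. Tilted Gaussian measures are also used for focusing problems on the torus in \cite{SC}.

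\begin{remark}
Some borderline cases are not settled here. We do not decide whether $\cZ_N$ is bounded when $\chi_N\to0$, beyond what Theorem \ref{T2}\,(i) states. We do not treat $\be=\be_c$ in (B), or in (A) when $K_N/\log N$ is unbounded. The defocusing questions in \cite[Remark 1.7]{RSTW} are not addressed.
\end{remark}

\section{Preliminary}

Throughout, $N$ is large and the Fourier transform is unitary.

\subsection{Spectral and Fourier truncations}

Write $v_\Ld(x)=\Ld^{d/4}v(\sqrt\Ld\,x)$, so that
\[
\|v_\Ld\|_2=\|v\|_2,\qquad\|\nabla v_\Ld\|_2^2=\Ld\|\nabla v\|_2^2,\qquad\|v_\Ld\|_p^p=\Ld^{d\nu/2}\|v\|_p^p .
\]
Let $\wt\Ld=(\sqrt\Ld+1)^2$, and let $\Pi$ be the Fourier projector onto $\{|\xi|^2\le\wt\Ld\}$. For $u\in E_N$ we have $\Pi u=v_{\wt\Ld}$ for some $v\in\B$.

\begin{lemma}\label{Ltrunc}
\textup{(i)} For $u\in E_N$ and $s,k\ge0$, we have $\|u-\Pi u\|_{H^s}\les_{s,k}\Ld^{-k}\|u\|_2$. Consequently,
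\begin{equation}\label{bern}
\|u\|_\infty\les\Ld^{d/4}\|u\|_2,\qquad\|u\|_p^p\le(C_B+o(1))\Ld^{d\nu/2}\|u\|_2^p .
\end{equation}
\textup{(ii)} Let $v\in\B$, possibly depending on $N$, satisfy $\|v\|_2\le1$ and, for some $\eta\in(0,\frac12]$,
\begin{equation}\label{adm}
\operatorname{supp}\ft v\subset\{|\xi|\le1-\eta\},\qquad\eta^{-1}+\|\ft v\|_{H^2}\le(\log N)^C .
\end{equation}
Let $f=\bP_Nv_\Ld$. Then $\|f\|_2^2$, $\Ld^{-1}\|f\|_{\cH^1}^2$ and $\Ld^{-d\nu/2}\|f\|_p^p$ differ from $\|v\|_2^2$, $\|\nabla v\|_2^2$ and $\|v\|_p^p$, respectively, by $O(N^{-c})$ for some $c>0$.
\end{lemma}

\begin{proof}
(i) If $\ld_j^2\le\Ld$, then $\psi=\ft h_j$ also solves $\cL\psi=\ld_j^2\psi$. Testing with $\zeta^2\bar\psi$ for a real weight $\zeta$ gives
\[
\int(|\xi|^2-\Ld)\zeta^2|\psi|^2\le\int|\nabla\zeta|^2|\psi|^2 .
\]
Take $\zeta=g^{1+l/2}$ with $g=(|\xi|-\sqrt\Ld)_+$. Then $\int g^{l+3}|\psi|^2\les_l\Ld^{-1/2}\int g^l|\psi|^2$, and so $\int g^{3l}|\psi|^2\les_l\Ld^{-l/2}$ for all $l\in\N$. On $\{g\ge1\}$ we have $1+|\xi|\les\sqrt\Ld\,g$. This proves the first claim for $u=h_j$. The general case follows because $\dim E_N\les\Ld^d$. Sobolev's and Bernstein's inequalities now give \eqref{bern}.

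(ii) Let $L=-\Delta+\Ld^{-2}|x|^2$ and $P^\perp=\ind_{(1,\infty)}(L)$. Then $f=(v-P^\perp v)_\Ld$. For $v_l=(-\Delta)^lv$ we have
\[
\|P^\perp v_l\|_2\le\|LP^\perp v_l\|_2\le\|P^\perp v_{l+1}\|_2+\Ld^{-2}\||x|^2v_l\|_2 .
\]
Moreover, $\|v_l\|_2\to0$ and $\||x|^2v_l\|_2\les(1+l)^2(1-\eta)^{2l}\|\ft v\|_{H^2}$. Summing over $l$ gives $\|LP^\perp v\|_2\les\Ld^{-2}\eta^{-3}\|\ft v\|_{H^2}$. Since $\Ld^{-1}\||x|v\|_2=O(N^{-c})$, the first two claims follow. The third follows by interpolation, as $\|P^\perp v\|_\infty\les1$ by \eqref{bern}.
\end{proof}

\subsection{The potential energy}

Define $e_N$ and $t_N$ by
\[
e_N^p=\E\|u_N\|_p^p=c_p\int\sigma_N^{p/2}dx,\qquad t_N^p=S^{p/2}\Ld^{d\nu/2}.
\]
Note that $\al_Nt_N^p=\be_NS\Ld$. For either choice of $V_N$, H\"older's inequality gives
\begin{equation}\label{wick}
\big|V_N-\tfrac1p\|u_N\|_p^p\big|\les e_N^2(\|u_N\|_p+e_N)^{p-2}.
\end{equation}
Hence, for a suitable constant $C_0$,
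\begin{equation}\label{X}
\al_N|V_N|\le\frac{\be_N}pS\Ld X_N^p,\qquad X_N:=\frac{\|u_N\|_p+C_0e_N}{t_N}.
\end{equation}
Put $\eps_N=(C_0+1)e_N/t_N$.

\begin{lemma}\label{Lpot}
We have $S\Ld\eps_N^p\les S^{-\nu}$ in \textup{(A)}, and $S\Ld\eps_N^p\les\Ld^{d(1-\nu)}\le1$ in \textup{(B)}. If $\be_N$ is bounded, then $\al_NV_N\to0$ in $L^1(\mu)$.
\end{lemma}

\begin{proof}
By \eqref{bern}, for $M\ge1$,
\begin{equation}\label{spec}
\sum_{\ld_j^2\le M}h_j(x)^2\les M^{d/2}.
\end{equation}
In (A), $\sup_N\E\|u_N\|_{p^*}^{p^*}<\infty$ by \cite[Corollary 2.4]{RSTW}. Thus $e_N^p\les\|\sigma_N\|_\infty^{(p-p^*)/2}\les\Ld^{d\nu/2-1}$, which is the stated bound.

In (B), the left side of \eqref{spec} has integral $O(M^d)$. Interpolating and summing over dyadic $M$, we get
\[
\|\sigma_N\|_{p/2}\les\Ld^{\frac d2+\frac dp-1},\qquad\|\sigma_N\|_\infty\les\Ld^{\frac d2-1}\log\Ld .
\]
Hence $S\Ld\eps_N^p\les S^{-\nu}\Ld^{d-\nu}$, and it remains to use $S\ges\Ld^{d-1}$.

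By \eqref{X}, these bounds imply the last assertion except in (B) with $p=4$. In that case $\al_N\les S^{-1}\Ld^{1-d/2}$, and Wick's theorem gives
\[
\al_N^2\E V_N^2\les\al_N^2\iint\big|\E u_N(x)\overline{u_N(y)}\big|^4dxdy\les\al_N^2\|\sigma_N\|_\infty^2\sum_{\ld_j^2\le\Ld}\ld_j^{-4}\les\frac{\log^2\Ld}S\to0.\qedhere
\]
\end{proof}

In particular, by \eqref{bern} and \eqref{wick}, on the set $\{\|u_N\|_2^2\le S\}\supset\Omega_N$ we have
\begin{equation}\label{ball}
X_N^p\le C_B+o(1),\qquad\al_N\big|V_N-\tfrac1p\|u_N\|_p^p\big|\les\be_N(S\Ld)^{1-2/p}.
\end{equation}

\subsection{Tilted Gaussian measures}

For $\om\ge0$, let $\mu_\om$ be the standard Gaussian measure on $E_N$ for the Euclidean norm $\|u\|_{(\om)}^2=\|u\|_{\cH^1}^2+\om\|u\|_2^2$. Then $\mu_0$ is the law of $u_N$, and
\begin{equation}\label{tilt}
d\mu_0=e^{\frac\om2\|u\|_2^2-\Phi(\om)}d\mu_\om,\qquad\Phi(\om)=\sum_{\ld_j^2\le\Ld}\log\Big(1+\frac\om{\ld_j^2}\Big).
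\end{equation}
The function $\Phi$ is concave, so $\Phi(\om)/\om$ decreases and is at least $\Phi'(\om)$. In (A), comparing the sum with an integral gives
\begin{equation}\label{PhiA}
\frac{2\Phi(\om)}\om=\gamma\Psi\Big(\frac\om\Ld\Big)+O\Big(\frac{\log(2+\om)}\om\Big),\qquad -w\Psi'(w)=\frac{\log(1+w)}w\in(0,1).
\end{equation}
In both settings, for fixed $w>0$,
\begin{equation}\label{Philim}
\frac{\Phi(w\Ld)}{S\Ld}\to\phi(w),\qquad\frac{\Phi'(w\Ld)}S\to\phi'(w).
\end{equation}
In (A) this follows from \eqref{PhiA} and $S\to\infty$. In (B) it is the convergence of Riemann sums. Note that $2\phi'$ decreases from $\theta$ to $0$.

\subsection{Variational problems}

For $w>0$ let
\[
a(w)=\inf_{v\in\B\setminus\{0\}}\frac{\|\nabla v\|_2^2+w\|v\|_2^2}{\|v\|_p^2},\qquad
a_0(w)=\frac p2\Big(\frac{2\be_0}p\Big)^{\frac2p}\Big(\frac w\nu\Big)^{1-\frac2p},\qquad D(w)=\frac{a(w)}{a_0(w)}-1 .
\]
By the weighted arithmetic--geometric mean inequality, the quotient defining $a(w)$ is at least $a_0(w)(\W(v)/\be_0)^{2/p}$, with equality exactly when $\sw(v)=w$. Thus $D\ge0$. A direct computation shows that, for $\kappa,s,w>0$,
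\begin{equation}\label{match}
\frac{\be_0}{p\kappa^\nu}s^p=\frac{\kappa w}{2\nu}\quad\Longrightarrow\quad a_0(w)s^2=\Big(1+\frac1\nu\Big)\kappa w .
\end{equation}
The rest of this subsection is needed only for Theorem \ref{T2}, so we assume (A).

\begin{lemma}\label{Lsuper}
Let $p>p^*$. The set of minimizers of $\W$ in $\B$ with $\|v\|_2=1$ is nonempty and compact, modulo translations if $d=1$. Each minimizer satisfies $|v(x)|\les(1+|x|)^{-1/2}$. Moreover, $D$ has a positive lower bound on each compact subset of $(w_*,\infty)$.
\end{lemma}

\begin{proof}
Let $v_n$ be a minimizing sequence with $\|v_n\|_2=1$. The Gagliardo--Nirenberg inequality gives $\W(v_n)\ges\|v_n\|_\infty^{p^*-p}$, so $\|v_n\|_\infty\ges1$. If $d=1$, translate a maximum point of $|v_n|$ to the origin. If $d\ge2$, the maximum points are bounded, by the radial estimate $|v(x)|\les|x|^{-(d-1)/2}\|v\|_{H^1}$. A subsequence therefore converges weakly and locally uniformly to some $v\ne0$. By the Brezis--Lieb lemma and the definition of $\be_0$, applied to $v$ and $v_n-v$,
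\[
0=\lim_{n\to\infty}\Big(\frac p2\|\nabla v_n\|_2^2-\be_0\|v_n\|_p^p\Big)\ge\frac p2\|\nabla v\|_2^2\big(1-\|v\|_2^{2\nu}\big).
\]
Hence $\|v\|_2=1$, and the convergence is strong in $L^2$, thus also in $H^1\cap L^p$.

Suppose that $w_n\to w\in(0,\infty)$ and $D(w_n)\to0$. Near-minimizers for $a(w_n)$ then form a minimizing sequence for $\W$. Its limit $v$ gives equality in the arithmetic--geometric mean inequality, so $w=\sw(v)\le w_*$.

The radial estimate gives the decay when $d\ge2$. When $d=1$, the Euler--Lagrange equation is
\[
(\xi^2+\sw(v))\,\ft v=\be_0\ind_{[-1,1]}\,\widehat{|v|^{p-2}v}.
\]
So $v$ is the convolution of $|v|^{p-2}v$ with a kernel of size $O((1+|x|)^{-1})$. The function $M(R)=\sup_{|x|\ge R}|v(x)|$ tends to zero and satisfies $M(2R)\les R^{-1}+M(R)^{p-3}$. As $p>6$, iteration gives $M(R)\les R^{-1}$.
\end{proof}

For $p=p^*$ the relevant quantity is the Fourier tail
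\[
T(R)=\int_{|\xi|>R}(1+|\xi|^2)|\ft Q(\xi)|^2d\xi .
\]

\begin{lemma}\label{Lcrit}
If $p=p^*$, then $D(w)\ges T(w^{-1/2})$ for all $w>0$.
\end{lemma}

\begin{proof}
We use the stability argument of Bianchi and Egnell \cite{BE}; see also \cite{CFL}. By scaling, it suffices to show that
\begin{equation}\label{stab}
\|f\|_{H^1}^2-a_0(1)\|f\|_p^2\ges T(R)\|f\|_p^2\qquad\text{if }\operatorname{supp}\ft f\subset\{|\xi|\le R\}.
\end{equation}
Here $a_0(1)=\|Q\|_p^{p-2}$ is the minimum of $\|f\|_{H^1}^2/\|f\|_p^2$ on $H^1(\R^d)$.

We use two classical facts \cite{L,K,W2}. First, normalized minimizing sequences for this quotient approach $\mathcal M=\{zQ(\cdot-y):z\in\mathbb C,\ y\in\R^d\}$ in $H^1$. Second, the kernel of the quadratic form
\[
\mathfrak q(g)=\|g\|_{H^1}^2-\int Q^{p-2}\big((p-1)(\Re g)^2+(\Im g)^2\big)dx
\]
is the real span of $iQ$ and the $\partial_jQ$.

By the first fact, and since $T$ is bounded, we may assume that $f/\|f\|_{H^1}$ is close to $\mathcal M$. Translations and scalar multiplication preserve the support condition. We may thus suppose that $f=Q+g$, where $g$ is small and orthogonal to $Q$, $iQ$ and the $\partial_jQ$ for the real $H^1$ inner product. By Taylor's formula, the left side of \eqref{stab} is $\mathfrak q(g)+o(\|g\|_{H^1}^2)$.

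The form $\mathfrak q$ is represented on $H^1$ by the identity minus a compact operator, with $Q$ as an eigenvector. By minimality it is nonnegative on $Q^\perp$. The second fact therefore gives $\mathfrak q(g)\ges\|g\|_{H^1}^2$. Finally, $\ft g=-\ft Q$ on $\{|\xi|>R\}$, so $\|g\|_{H^1}^2\ge T(R)$.
\end{proof}

\begin{lemma}\label{Ltail}
For every $d\ge1$ we have $0<\tau<\infty$ and $T(R)=e^{-2\tau R+o(R)}$ as $R\to\infty$. If $d\in\{1,2,4\}$, then $T(R)\ges Re^{-2\tau R}$.
\end{lemma}

The proof is given in Appendix \ref{App}.

\section{Normalizability}

In this section we prove part (i) of both theorems and the upper bounds in part (ii). All of them follow from estimates on
\[
\bp_N(s)=\mu\big(X_N>s,\ \|u_N\|_2^2\le S\big).
\]
By \eqref{ball}, $\bp_N(s)$ vanishes for $s$ larger than a fixed constant.

\subsection{Tail estimates}

\begin{lemma}\label{Lconc}
Fix $L>0$. For $0<w\le L$ and $s\ge0$, with $\om=w\Ld$ and $\wt w=\om/\wt\Ld$, we have
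\[
\log\bp_N(s)\le\frac{\om S}2-\Phi(\om)-\frac{S\Ld}2\big(1-C_L\Ld^{-\frac12}\big)\big(1+D(\wt w)\big)a_0(w)(s-\eps_N)_+^2 .
\]
\end{lemma}

\begin{proof}
Let $A$ be the infimum of $\|u\|_{(\om)}^2/\|u\|_p^2$ over $E_N$, and let $\wt A=\wt\Ld^{1-d\nu/p}a(\wt w)\les_L\Ld$. By scaling, $\|\Pi u\|_p\le\wt A^{-1/2}\|u\|_{(\om)}$. Lemma \ref{Ltrunc}\,(i) then gives $A^{-1/2}\le\wt A^{-1/2}+C\Ld^{-1}$. Hence
\[
At_N^2\ge\big(1-C_L\Ld^{-\frac12}\big)S\Ld\big(1+D(\wt w)\big)a_0(w).
\]
The pointwise variance of $u$ under $\mu_\om$ decreases in $\om$, so $\int\|u\|_p\,d\mu_\om\le e_N$. The function $\|\cdot\|_p$ is $A^{-1/2}$-Lipschitz for $\|\cdot\|_{(\om)}$. Gaussian concentration \cite{LT} therefore gives
\[
\mu_\om(\|u\|_p>e_N+t)\le e^{-At^2/2},\qquad t\ge0 .
\]
It remains to note that the density in \eqref{tilt} is at most $e^{\om S/2-\Phi(\om)}$ when $\|u\|_2^2\le S$.
\end{proof}

When $s$ is of order one, we use a covering argument in the spirit of \cite{A}. Let
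\[
I(s)=\inf\{\mathcal I(v):v\in\B,\ \|v\|_2\le1,\ \|v\|_p\ge s\}.
\]
By the definitions of $\be_c$ and $F$,
\begin{equation}\label{Ibd}
I(s)\ge\frac{\be_c}ps^p,\qquad\frac\be ps^p-I(s)\le F(\be).
\end{equation}

\begin{lemma}\label{LLD}
For $0<s'<s$, we have $\limsup_{N\to\infty}(S\Ld)^{-1}\log\bp_N(s)\le-I(s')$.
\end{lemma}

\begin{proof}
Let $\dl=(s-s')/3$. Let $\mathcal D\subset E_N$ be the dual unit ball, so that $\|u\|_p=\max_{\psi\in\mathcal D}\Re\langle u,\psi\rangle$ on $E_N$. By \eqref{spec} and $\dim E_N\le S\Ld$, the standard Gaussian vector $g=\sum_{\ld_j^2\le\Ld}g_jh_j$ satisfies $\E\|g\|_p^p\les S\Ld\cdot\Ld^{d\nu/2}$. By Sudakov's inequality \cite{LT}, $\mathcal D$ contains a net of $L^2$-mesh $\dl t_N/\sqrt S$ and cardinality at most
\[
\exp\big(C\dl^{-2}(S\Ld)^{2/p}\big)=e^{o(S\Ld)}.
\]
On the event defining $\bp_N(s)$ we have $\|u_N\|_p\ge(s-\dl)t_N$. So $u_N$ lies in one of the half-spaces
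\[
\mathcal C=\{f\in E_N:\Re\langle f,\psi\rangle\ge(s-2\dl)t_N\},\qquad\psi\text{ in the net}.
\]
It suffices to treat, for each $N$, the half-space with the largest contribution.

The $\mu_\om$-measure of $\mathcal C$ is at most $\exp(-\frac12\min_{\mathcal C}\|f\|_{(\om)}^2)$. By \eqref{tilt},
\[
-\log\mu_0\big(\mathcal C\cap\{\|u\|_2^2\le S\}\big)\ge\sup_{\om\ge0}\min_{f\in\mathcal C}\Big[\frac12\|f\|_{\cH^1}^2+\Phi(\om)-\frac\om2\big(S-\|f\|_2^2\big)\Big].
\]
The bracket is continuous, convex and coercive in $f$, and concave in $\om$. By the minimax theorem \cite[Chapter VI]{ET}, the right side equals the supremum over $\om$ of the bracket at a single $f_N\in\mathcal C$. This supremum is infinite if $\|f_N\|_2^2>S$, because $\Phi(\om)=o(\om)$ as $\om\to\infty$. Passing to subsequences, we may therefore assume that $\|f_N\|_2^2/S\to\kappa\le1$.

Write $\Pi f_N=\sqrt S\,(v_N)_{\wt\Ld}$ with $v_N\in\B$. By Lemma \ref{Ltrunc}\,(i), $\|v_N\|_2^2\to\kappa$ and $\|v_N\|_p\ge s-2\dl-o(1)$. In particular $\kappa>0$. Take $\om=w\Ld$, use \eqref{Philim}, and then optimize in $w$. After division by $S\Ld$, the right side has lower limit at least
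\[
\liminf_{N\to\infty}\tfrac12\|\nabla v_N\|_2^2+J(1-\kappa)=\liminf_{N\to\infty}\mathcal I\big(\sqrt\kappa\,v_N/\|v_N\|_2\big)\ge I(s').\qedhere
\]
\end{proof}

\subsection{Upper bounds in Theorem \ref{T1}}

We claim that for every $\be'<\be_c$ and all large $N$,
\begin{equation}\label{tail}
\bp_N(\eps_N+s)\le\exp\Big(-\frac{\be'}pS\Ld s^p\Big)\qquad\text{for all }s\ge0 .
\end{equation}
By \eqref{bc}, there is $\kappa>1-\theta$ with $\be_0\kappa^{-\nu}>\be'$. Choose $w_0>0$ with $2\phi(w_0)/w_0>1-\kappa$. By \eqref{Philim} and concavity, $2\Phi(\om)/\om\ge(1-\kappa)S$ for all $\om\le w_0\Ld$.

Given $s>0$, define $w$ by the first identity in \eqref{match}. There is a fixed $s_0>0$ such that $w\le w_0$ whenever $s\le s_0$. Uniformly for such $s$, Lemma \ref{Lconc} gives
\[
\frac{\log\bp_N(\eps_N+s)}{S\Ld}\le\frac{\kappa w}2-(1-o(1))\Big(1+\frac1\nu\Big)\frac{\kappa w}2=-(1-o(1))\frac{\be_0}{p\kappa^\nu}s^p .
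\]
For $s\ge s_0$ only a bounded interval matters. There \eqref{tail} follows from Lemma \ref{LLD} on a fine finite grid, from \eqref{Ibd}, and from the monotonicity of $\bp_N$. This proves the claim.

Now let $r\be<\be_c$. Choose $r'>r$, $\dl>0$ and $\be'$ with $(1+\dl)r'\be<\be'<\be_c$. By \eqref{X} and Lemma \ref{Lpot},
\[
\al_NV_N\le(1+\dl)\frac{\be_N}pS\Ld(X_N-\eps_N)_+^p+C_\dl .
\]
By \eqref{tail}, $\ind_{\Omega_N}e^{\al_NV_N}$ is then bounded in $L^{r'}(\mu)$. Since $\al_NV_N\to0$ in probability, this proves Theorem \ref{T1}\,(i).

For finite $\be$, split $\Omega_N$ into the $O(1/\dl)$ sets on which $j\dl<X_N\le(j+1)\dl$. Then \eqref{X}, Lemma \ref{LLD} and \eqref{Ibd} give $\limsup(S\Ld)^{-1}\log\cZ_N\le F(\be)+C\dl$, and we let $\dl\to0$. For $\be=\infty$, the upper bound in (ii) is immediate from \eqref{X} and \eqref{ball}.

\subsection{Upper bounds in Theorem \ref{T2}}

For $y>0$, define $s$, $\om$ and $w$ by
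\[
y=\frac{\be_N}pS\Ld s^p=\frac{m\om}{2\nu},\qquad\om=w\Ld,
\]
and let $G_N(y)=e^y\bp_N(s)$. By \eqref{X},
\begin{equation}\label{cake}
\big\|\ind_{\Omega_N}(e^{\al_NV_N}-1)\big\|_{L^1(\mu)}\le\int_0^\infty G_N(y)\,dy .
\end{equation}
Both the right side and $\chi_N$ increase with $\al_N$. In (i) we may therefore assume that $\chi_N$ is a negative constant, or that $\chi_N=C/\log\log N$. In all cases we then have
\[
m\asymp S\asymp\log N,\qquad S-m=O(\log\log\log N).
\]
Also, $G_N(y)=0$ unless $w\le L$ for a fixed $L$.

The hypothesis of \eqref{match} holds with $\kappa=m/S$, and $\eps_N/s\les(S^\nu y)^{-1/p}$ by Lemma \ref{Lpot}. For $y\ge1$, Lemma \ref{Lconc} thus gives $G_N(y)\le\exp(\frac\om2B_N(w))$, where
\[
B_N(w)=S-m-\frac{2\Phi(\om)}\om-mD(\wt w)+Cm\big(\Ld^{-\frac12}+(S^\nu y)^{-\frac1p}\big).
\]

\emph{The range $\om\le\sqrt\Ld$.} Here $2\Phi(\om)/\om\ge\frac\gamma3\log N$, by monotonicity and \eqref{PhiA}. So $G_N(y)\le Ce^{-cy}$. By Lemma \ref{Lpot} and Markov's inequality, $G_N(y)\to0$ for each $y>0$. By dominated convergence, this range contributes $o(1)$ to \eqref{cake}.

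\emph{The range $\sqrt\Ld\le\om\le L\Ld$.} This is a $y$-interval of length $O(N\log N)$. By \eqref{PhiA},
\begin{equation}\label{BN}
B_N(w)\le\chi_N+\gamma\big(\Psi(w_N)-\Psi(w)\big)-mD(\wt w)+N^{-c}.
\end{equation}
Fix $\dl>0$. If $w\ge(1+\dl)w_N$, then $mD(\wt w)\ge(\log N)^{c(\dl)}$ with $c(\dl)>0$. This follows from Lemma \ref{Lsuper} when $p>p^*$, and from Lemmas \ref{Lcrit} and \ref{Ltail} when $p=p^*$. Since $\Psi(w_N)=O(\log\log\log N)$, we get $B_N(w)\le-1$.

If $w\le(1+\dl)w_N$, then $B_N(w)\le\chi_N+\gamma\dl+N^{-c}$, by the bound on $\Psi'$ in \eqref{PhiA}. When $\chi_N$ is a negative constant and $\dl$ is small, the whole range thus contributes $O(e^{-c\sqrt N})$. This proves the first assertion of (i). When $\chi_N\to\chi>0$, we obtain
\[
\log\cZ_N\le\tfrac12(1+\dl)(\chi+\gamma\dl+o(1))\,w_N\Ld,
\]
and letting $\dl\to0$ gives the upper bound in (ii).

Finally, let $p=p^*$, $d\in\{1,2,4\}$ and $\chi_N=C/\log\log N$. Put $R_N=w_N^{-1/2}$, so that $e^{2\tau R_N}=\log N$. Let $M$ be a large constant. If $w^{-1/2}\ge R_N+M$, then $\Psi(w)-\Psi(w_N)\ge M/R_N$ by \eqref{PhiA}, and \eqref{BN} gives $B_N(w)\le-1/R_N$. Otherwise, by Lemmas \ref{Lcrit} and \ref{Ltail},
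\[
mD(\wt w)\ges mT(R_N+M+1)\ges_MR_N .
\]
Since $\Psi(w_N)=O(\log R_N)$, this gives $B_N(w)\le-1$. The range again contributes $o(1)$, and Theorem \ref{T2}\,(i) is proved.

\section{Non-normalizability}

It remains to prove the lower bounds in part (ii) of both theorems.

\subsection{Transfer of mass}

\begin{lemma}\label{Llow}
Let $0<\dl\le\min(1,K_N)$ and $\om>0$. Put $b=2\Phi'(\om)$ and $\varrho=3\sqrt{b/\om}$. If $f\in E_N$ satisfies $\|f\|_2^2+b+\varrho+2\dl\le S$, then
\[
\log\cZ_N\ge\frac{\al_N}p\|f\|_p^p-\frac12\|f\|_{\cH^1}^2-\Phi(\om)+\frac\om2(b-\varrho)-C_\dl S-C\be_N(S\Ld)^{1-\frac2p}.
\]
\end{lemma}

\begin{proof}
By \eqref{ball}, we may take $V_N=\frac1p\|u_N\|_p^p$ at the cost of the last term. Let $\mathcal A$ be the set of $u\in E_N$ such that
\begin{equation}\label{shell}
\big|\|f\|_2^2+\|u\|_2^2-(S-\dl)\big|\le\frac\dl2,\qquad|\Re\langle f,u\rangle|\le\frac\dl4 .
\end{equation}
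For $u\in\mathcal A$ we have $\|f+u\|_2^2\in[S-2\dl,S]$, so $f+u$ satisfies the cut-off. Translate by $f$ and apply Jensen's inequality on the symmetric set $\mathcal A$. This gives
\[
\cZ_N\ge e^{-\frac12\|f\|_{\cH^1}^2}\int_{\mathcal A}e^{\frac{\al_N}p\|f+u\|_p^p-\Re\langle\cL f,u\rangle}d\mu_0(u)
\ge e^{\frac{\al_N}p\|f\|_p^p-\frac12\|f\|_{\cH^1}^2}\mu_0(\mathcal A).
\]

Under $\mu_\om$, the variable $\|u\|_2^2$ has mean $b$ and variance $\sum4(\ld_j^2+\om)^{-2}\le2b/\om$. By Chebyshev's inequality and \eqref{tilt},
\[
\mu_0\big(\|u\|_2^2\le b+\varrho\big)\ge\tfrac12e^{-\Phi(\om)+\frac\om2(b-\varrho)}.
\]
Write $u=zh_0+u'$, where $h_0$ is the lowest eigenfunction and $u'\perp h_0$. The same lower bound holds for the event $\|u'\|_2^2\le b+\varrho$. Given such a $u'$, the first condition in \eqref{shell} asks that $|z|^2$ lie in a subinterval of $[0,S]$ of length $\dl$. Since $|z|^2$ is exponential with mean $2/d$, this has probability at least $\frac{\dl}2e^{-dS/2}$.

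Lastly, $\mu_0$ and the first condition are invariant under $u\mapsto e^{it}u$, and that condition implies $|\langle f,u\rangle|\le S$. So the second condition has conditional probability $\ges\dl/S$. Multiplying the three bounds proves the lemma.
\end{proof}

\subsection{Blow-up profiles}

\begin{lemma}\label{Lprof}
Assume \textup{(A)} and fix $\dl\in(0,1)$. There are $v_N\in\B$ with $\|v_N\|_2=1$, satisfying \eqref{adm}, such that
\[
\W(v_N)=\be_0+o\Big(\frac1{\log N}\Big),\qquad\lim_{N\to\infty}\frac{\sw(v_N)}{w_N}\in[(1+\dl)^{-4},1].
\]
\end{lemma}

\begin{proof}
First let $p=p^*$, and put $R=(1+\dl)^2w_N^{-1/2}$. Take a radial $\zeta\in C_c^\infty(\{|\xi|<1\})$ with $0\le\zeta\le1$ and $\zeta=1$ for $|\xi|\le(1+\dl)^{-1}$. Define $Q^R$ by $\ft{Q^R}=\zeta(\cdot/R)\ft Q$. By Lemma \ref{Ltail},
\[
\|Q^R-Q\|_{H^1}^2\le T\big((1+\dl)w_N^{-1/2}\big)=o(1/\log N).
\]
The functional $\W$ is $C^2$ near its minimizer $Q$ in $H^1$, so $\W(Q^R)=\be_0+o(1/\log N)$. Let $v_N$ be the $L^2$-normalization of $Q^R(\cdot/R)$. Then $\W(v_N)=\W(Q^R)$, $\sw(v_N)=(1+o(1))R^{-2}$, and $\|\ft v_N\|_{H^2}\les R^2$, as required.

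Now let $p>p^*$, and let $v$ be a normalized minimizer with $\sw(v)=w_*$. Take a radial Schwartz function $\zeta\in\B$ with $|\zeta|\le\zeta(0)=1$, and set $v^\eta=\zeta(\eta\,\cdot)v$. As $\eta\to0$ we have $v^\eta\to v$ in $H^1$. Moreover,
\[
\|v^\eta\|_2\le1,\qquad\|\nabla v^\eta\|_2\le\|\nabla v\|_2+C\eta,\qquad\|\ft{v^\eta}\|_{H^2}\les\eta^{-2}.
\]
The decay in Lemma \ref{Lsuper} gives $\|v^\eta-v\|_\infty\les\eta^{1/2}$, hence $\|v^\eta-v\|_p\les\eta^{\nu/p}$. Thus $\W(v^\eta)\le\be_0+C\eta^{\nu/p}$.

The Fourier support of $v^\eta$ lies in $\{|\xi|\le1+\eta\}$. A dilation by a factor $1+O(\eta)$ moves it into $\{|\xi|\le1-\eta\}$ and changes $\W$ and $\sw$ by $O(\eta)$. Normalize, and take $\eta=(\log N)^{-2p/\nu}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} (ii) and Theorem \ref{T2} (ii)}

We begin with Theorem \ref{T1}. Fix $v\in\B$ with $\ft v\in C_c^\infty(\{|\xi|<1\})$ and $\|v\|_2<1$. Fix also $0<b_0<1-\|v\|_2^2$ and a small $\dl>0$. There is $w>0$ such that
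\[
2\phi'(w)\le b_0,\qquad\phi(w)-w\phi'(w)\le J(b_0)+\dl .
\]
Indeed, if $b_0<\theta$ we solve $2\phi'(w)=b_0$, and otherwise we take $w$ small.

Apply Lemma \ref{Llow} with $f=\sqrt S\,\bP_Nv_\Ld$ and $\om=w\Ld$. Its hypothesis holds by \eqref{Philim}, since $\varrho=o(S)$. With Lemma \ref{Ltrunc}\,(ii) we obtain
\[
\frac{\log\cZ_N}{S\Ld}\ge\frac{\be_N}p\big(\|v\|_p^p-o(1)\big)-\frac12\|\nabla v\|_2^2-J(b_0)-\dl-o(1).
\]
Let $N\to\infty$, then $\dl\to0$ and $b_0\to1-\|v\|_2^2$. The admissible $v$ are dense in the unit ball of $\B$. Optimizing in $v$ gives the lower bounds for both finite and infinite $\be$. This completes the proof of Theorem \ref{T1}.

\medskip

We turn to Theorem \ref{T2}\,(ii). Here $m\asymp S\asymp\log N$ and $\be_N\to\be_0$. Fix a small $\dl>0$ and take $v_N$ from Lemma \ref{Lprof}. Let $\psi$ be the $L^2$-normalization of $\bP_N(v_N)_\Ld$, and set $\om=\nu\|\psi\|_{\cH^1}^2$. By Lemma \ref{Ltrunc}\,(ii) and the definition of $m$,
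\[
\om=(1+O(\dl))w_N\Ld,\qquad\frac{\al_N}pm^\nu\|\psi\|_p^p=\frac\om{2\nu}\big(1+o(1/m)\big).
\]
With $b$ and $\varrho$ as in Lemma \ref{Llow}, put
\[
y=S-m-b-\varrho-2\dl,\qquad f=\sqrt{m+y}\;\psi .
\]
Since $b\le2\Phi(\om)/\om$, \eqref{PhiA} gives $\varrho=o(1)$ and $y=O(\log\log\log N)$. Therefore
\[
\frac{\al_N}p\|f\|_p^p-\frac12\|f\|_{\cH^1}^2=\frac{(m+y)\om}{2\nu}\Big[\Big(1+\frac ym\Big)^\nu-1+o\Big(\frac1m\Big)\Big]=\frac\om2\big(y+o(1)\big).
\]
The last two terms in Lemma \ref{Llow} are $o(\om)$. That lemma and \eqref{PhiA} now yield
\[
\log\cZ_N\ge\frac\om2\Big(S-m-\frac{2\Phi(\om)}\om-2\dl+o(1)\Big)\ge\frac{w_N\Ld}2\big(\chi-C\dl\big).
\]
Letting $\dl\to0$ completes the proof of Theorem \ref{T2}. \qed

\appendix
\section{The Fourier tail of the ground state}\label{App}

We prove Lemma \ref{Ltail} by classifying the singularities of $Q$ on the boundary of its strip of analyticity. Put $q=1+\frac4d$ and $k=\frac d2$, so that $kq=k+2$. Note that $q\in\N$ exactly when $d\in\{1,2,4\}$.

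Regard $Q$ as an even, positive, real-analytic function on $\R$. It is classical that $Q\to0$ and $Q'/Q\to-1$ at $+\infty$. Set
\[
P=Q-Q''-\frac{d-1}zQ',\qquad U=\frac PQ,\qquad G=-\frac{Q'}Q .
\]
On $\R$ we have $P=Q^q$. Along any analytic continuation we thus have $P^d=Q^{d+4}$, hence $|P|=|Q|^q$. We also have $QP'=qQ'P$ and
\begin{equation}\label{sys}
U'=-(q-1)UG,\qquad G'=G^2+U-1-\frac{d-1}zG .
\end{equation}

We use the following fact twice. It follows from continuous dependence for holomorphic differential equations on discs of fixed radius.
\begin{itemize}
\item[$(*)$] Suppose that a holomorphic system converges to an autonomous one at one end of every horizontal strip. Suppose that a solution tends to an equilibrium of the limit system along a horizontal half-line. Then, far enough out, the solution continues to a half-strip of any prescribed width around this half-line, and tends to the equilibrium uniformly there.
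\end{itemize}

\smallskip
\emph{Step 1: behavior at infinity.} Apply $(*)$ to \eqref{sys} at the equilibrium $(0,1)$, and recover $Q$ by integrating $G$. For every $b$ there is $x_b$ such that $Q$ and $P$ continue to $\{|\Re z|>x_b,\ |\Im z|<b\}$ and are $O(e^{-|\Re z|/2})$ there. In particular, $\tau>0$.

\smallskip
\emph{Step 2: an a priori bound.} Consider a closed disc in $\{|\Im z|<\tau\}$, with center $z_1$ and radius $r\le1$, that avoids a fixed small neighborhood of $0$. Let $M$ be the maximum of $(r-|z-z_1|)^k|Q(z)|$ on the disc. Suppose it is attained at $z_2$, and let $\dl=r-|z_2-z_1|$. Then $|Q|\le2^kM\dl^{-k}$ for $|z-z_2|\le\dl/2$. Cauchy's estimates give
\[
M^q\dl^{-k-2}=|P(z_2)|\les M\dl^{-k-2},
\]
so $M\les1$. If $\tau$ were infinite, $Q$ would be a bounded entire function, which is impossible. Hence $\tau<\infty$ and
\begin{equation}\label{apriori}
|Q(z)|\les(\tau-|\Im z|)^{-k}.
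\end{equation}
By Step 1 and symmetry, the singular points of $Q$ on the line $\Im z=\tau$ form a nonempty compact set.

\smallskip
\emph{Step 3: the singular points.} Let $z_0$ be such a point. We claim that $Q$ continues to a small disc around $z_0$, slit vertically upwards from $z_0$, up to both sides of the slit, and that there
\begin{equation}\label{sing}
P(z)=(c+o(1))(z-z_0)^a\quad\text{as }z\to z_0,
\end{equation}
where $c\ne0$, and either $a=-k-2$ or $a=q\notin\N$.

By \eqref{apriori}, the functions $Q_\eps(\zeta)=\eps^kQ(z_0+\eps\zeta)$ form a normal family on $\{\Im\zeta<0\}$ as $\eps\to0$. Every limit $f$ satisfies $|f|\les|\Im\zeta|^{-k}$ and $ff'''=qf'f''$. Hence $ff''-\frac{q+1}2(f')^2$ is constant, and the constant is zero by decay. If $f\not\equiv0$, this says that $(f/f')'=-1/k$. So either $f=0$, or $f=c(\zeta-\zeta_0)^{-k}$ with $\Im\zeta_0\ge0$.

\emph{Case 1: some limit is zero.} On the segment $[-i,0)$ we have $|Q_\eps''|\les|Q_\eps|^q+|Q_\eps|+|Q_\eps'|$. For suitable $\eps$ the data at $-i$ are as small as we wish. By Gronwall's inequality, $Q$, $Q'$ and $Q''$ stay bounded as $z\to z_0$ vertically from below. So $(Q,Q')$ has a limit $(a_0,a_1)$, which is nonzero, again by Gronwall's inequality.

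If $a_0\ne0$, or if $q\in\N$, the equation for $Q$ is holomorphic near these limiting data, and $z_0$ would be regular. Thus $a_0=0\ne a_1$ and $q\notin\N$. Along the vertical segment, \eqref{sing} holds with $a=q$, and
\[
(X,Y):=\big((z-z_0)^2U,\ (z-z_0)G\big)\to(0,-1).
\]

\emph{Case 2: no limit is zero.} Along a convergent subsequence, $(\eps^2U,\eps G)(z_0+\eps\zeta)$ tends to
\[
\big(-k(k+1)(\zeta-\zeta_0)^{-2},\ k(\zeta-\zeta_0)^{-1}\big).
\]
This solves the limit $U'=-(q-1)UG$, $G'=G^2+U$ of the rescaled system \eqref{sys}. If $\zeta_0\ne0$, it is holomorphic near $[-i,0]$, and continuous dependence would make $z_0$ regular. So $\zeta_0=0$ for every limit. Hence $(X,Y)\to(-k(k+1),k)$ along the vertical segment. There $P$ is a constant multiple of a branch of $U^{(k+2)/2}$, which gives \eqref{sing} on the segment with $a=-k-2$.

In the variable $\ell=\log(z-z_0)$, the system \eqref{sys} reads
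\[
\partial_\ell X=2X-(q-1)XY,\qquad\partial_\ell Y=Y+Y^2+X-e^{2\ell}-\frac{(d-1)e^\ell}{z_0+e^\ell}Y .
\]
In both cases, the limit of $(X,Y)$ is an equilibrium of the limit system as $\Re\ell\to-\infty$. So $(*)$ gives the continuation to the slit disc. It also shows that $\partial_\ell\log(e^{-a\ell}P)=-qY-a\to0$ uniformly. This extends \eqref{sing} from the segment to the slit disc and proves the claim.

In particular, the singular points are isolated. Hence there are finitely many of them, say $x_j+i\tau$.

\smallskip
\emph{Step 4: Fourier asymptotics.} For $x'\in\R^{d-1}$ we have $\big|\Im\sqrt{z^2+|x'|^2}\big|\le|\Im z|$. Since $Q$ is even, $Q(\sqrt{z^2+|x'|^2})$ is holomorphic in $|\Im z|<\tau$. It decays exponentially, by Step 1. Shifting the contour in the first variable and using radial symmetry gives
\begin{equation}\label{Qup}
|\ft Q(\xi)|\les_be^{-b|\xi|}\qquad\text{for every }b<\tau .
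\end{equation}
This is the required upper bound on $T$.

For the lower bound, consider $g(t)=\int_\R P(x)e^{itx}dx$ as $t\to+\infty$. As in \cite{FO}, move the contour slightly above $\Im z=\tau$, going around each slit along its two sides and a circle of radius $1/t$. By \eqref{sing}, dominated convergence, and Hankel's formula,
\[
g(t)=t^{-a-1}e^{-\tau t}\Big(\sum_jc_je^{itx_j}+o(1)\Big),
\]
where $a$ is now the smallest exponent that occurs. The $c_j$ are not all zero, because $1/\Gamma(-a)\ne0$. For a large fixed $L$, the integral of $|\sum_jc_je^{itx_j}|^2$ over any interval of length $L$ is at least $1$. So, for large $R$,
\begin{equation}\label{glow}
\int_R^{R+L}|g(t)|^2dt\ges R^{-2a-2}e^{-2\tau R}.
\end{equation}

On the other hand, $P=(1-\Delta)Q$ on $\R^d$. Hence $g(t)$ is a constant multiple of the integral of $(1+|\xi|^2)\ft Q(\xi)$ over $\xi=(t,\xi')$, $\xi'\in\R^{d-1}$; for $d=1$ there is no integration. Use the Cauchy--Schwarz inequality where $|\xi'|\le t$. Where $|\xi'|>t$, use \eqref{Qup} and $|\xi|\ge\sqrt2\,t$. This gives
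\[
|g(t)|^2\les t^{d+1}\int_{\R^{d-1}}(1+|\xi|^2)|\ft Q(t,\xi')|^2d\xi'+e^{-\frac52\tau t}.
\]
Together with \eqref{glow}, we obtain $T(R)\ges R^{-2a-d-3}e^{-2\tau R}$ for large $R$. If $q\in\N$, then $a=-k-2$ and the power of $R$ equals $1$. This proves Lemma \ref{Ltail}. \qed

\end{document}
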